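# Lax Descent along Flows and the Places of an Arbitrary Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng has shown that lax descent along exponentiation turns the Archimedean absolute values of $\mathbb Q$ into a blurred interval. We determine exactly when lax descent along a flow produces a space. For a flow on any locale, possibly truncated at a ceiling, the descent topos is localic if and only if the opens that are convex along orbits form a base. Whether or not this holds, lax descent for sheaves of $\infty$-groupoids is determined by lax descent for sheaves of sets, and it preserves cohomology. Both statements can fail when orbits merge.

On the arithmetic side, the criterion is met by the seminorms on every commutative ring. We axiomatise the resulting space of places, split a blurred interval off its Archimedean part, and find its cohomological dimension for number fields and for finitely generated rings flat over $\mathbb Z$.

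## 1. Introduction

### 1.1. Motivation from Arithmetic

A place is an absolute value taken up to powers, but not all powers are available. An exponent in $M=(0,1]$ always yields another absolute value, while a larger one may destroy the triangle inequality. The places are therefore a quotient by a monoid. Ng [Ng26] forms this quotient by *lax descent*, which retains the non-invertible arrows $|\cdot|\to|\cdot|^\alpha$, and calls it the *topos of places*. The main theorem of that paper, joint with Vickers, computes its Archimedean part over $\mathbb Q$.

**Theorem A** ([Ng26, Theorem D]). *The lax descent topos of $M$ acting on the non-trivial Archimedean absolute values of $\mathbb Q$ is the topos of sheaves on $\overleftarrow{[0,1]}$, the space of upper reals between $0$ and $1$.*

The proof is a calculation along one orbit. Section 7 of [Ng26] asks for a general descent theorem behind it, for the whole space of places, and for its cohomology. These problems make sense for any ring, since exponentiation acts on Berkovich's space of multiplicative seminorms [Ber90, Poi10]. That space may have any dimension, and the action has fixed points.

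**Question 1.1.** When is a lax quotient by $M$ a space? Which space is it, and what cohomological information does it retain?

### 1.2. The View from Dynamics

Exponentiation is a flow which can be run backwards until it reaches a ceiling, namely $|2|=2$. We take this as the general setting.

**Definition 1.2** (Truncated Flow). Let the group $(0,\infty)$ act on a locale $\widetilde X$, and let $h\colon\widetilde X\to[0,\infty)$ satisfy $h(\alpha x)=\alpha h(x)$. The closed sublocale $X=\{h\le1\}$, with its action of $M$, is a *truncated flow*.

Taking $h=0$ gives every flow. Theorem A concerns $\widetilde X=(0,\infty)$ with $h=\mathrm{id}$.

**Definition 1.3.** Let $M$ act on a locale $X$. An open $U$ is

1. *stable* if $x\in U$ implies $\alpha x\in U$ for all $\alpha\in M$;
2. *convex* if $x\in U$ and $\alpha x\in U$ imply $\lambda x\in U$ for all $\lambda\in[\alpha,1]$.

The stable opens form the frame of a locale $X_{\mathrm{st}}$.

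The locale $X_{\mathrm{st}}$ is the lax quotient in the category of locales; see Manuell [Man23] for such quotients and their presentations. The issue is whether it is also the lax quotient among toposes. The lax descent theorems of Pitts and Bunge [Bun15] concern the comma object of a given map. For a map of locales this is a preorder, whereas a fixed point has all of $M$ as its endomorphisms, so those theorems do not apply directly.

The closest results come from microlocal sheaf theory. Kashiwara and Schapira [KS90, §3.5, §5.2] compare sheaves on a vector space with sheaves for the $\gamma$-topology of a cone. Schapira [Sch25] extends the comparison to causal manifolds with a future time function. These are sufficient conditions, for derived categories on manifolds, and they allow cones of any dimension. We treat one-parameter flows, but on arbitrary locales, and we obtain a converse. Having a base of convex opens is the analogue of *strong causality* in Lorentzian geometry; a point-free version appears in [vdS24].

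### 1.3. Results

**Convention 1.4.** "Space" means locale, and "point" means generalised point. Theorem B and the statements of Theorem D about ordinary toposes are proved constructively, over any base topos with a natural numbers object, as in [Ng26]. Sections 4, 6 and 7 and Example 5.8 are classical.

Write $\mathcal SX$ for the topos of sheaves on $X$, and $\mathrm{LDes}(X)$ for the lax descent topos.

**Theorem B** (Theorem 3.3). *Let $X$ be a truncated flow. Then $\mathrm{LDes}(X)$ is localic if and only if $X$ has a base of convex opens. In that case $\mathrm{LDes}(X)\simeq\mathcal SX_{\mathrm{st}}$.*

Let $\mathrm{LDes}_\infty(X)$ be the corresponding $\infty$-category for sheaves of $\infty$-groupoids, with fully coherent descent data. The next theorem needs no convexity.

**Theorem C** (Theorem 4.4). *Let $X$ be a truncated flow. Then $\mathrm{LDes}_\infty(X)$ is the $1$-localic $\infty$-topos associated with $\mathrm{LDes}(X)$, and it embeds fully faithfully in $\mathrm{Sh}_\infty(X)$. In particular, for every abelian group $F$ in $\mathrm{LDes}(X)$,*
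$$H^\bullet(\mathrm{LDes}(X),F)\cong H^\bullet(X,F).$$

For a commutative ring $A$, let $\mathcal M(A)$ be its space of multiplicative seminorms. Definition 5.3 gives a propositional theory whose symbols stand for the inequalities $|f|<2^n|g|$, with $f,g\in A$ and $n\ge0$. Let $\mathrm{Pl}(A)$ be its space of models.

**Theorem D** (Theorem 5.7). *For every commutative ring $A$,*
$$\mathrm{LDes}(\mathcal M(A))\simeq\mathcal S\,\mathrm{Pl}(A),\qquad \mathrm{LDes}_\infty(\mathcal M(A))\simeq\mathrm{Sh}_\infty(\mathrm{Pl}(A)).$$
*The Archimedean open $\{1<|2|\}$ of $\mathrm{Pl}(A)$ is $Z_A\times\overleftarrow{[0,1]}$, where $Z_A$ is the space of seminorms with $|2|=2$.*

For $A=\mathbb Q$ the space $Z_A$ is a point [NV25], so the last assertion recovers Theorem A. The first identifies the entire topos of places of [Ng26, Definition 3.1].

**Theorem E** (Theorem 6.1). *Let $A$ be a number field, or a non-zero finitely generated ring flat over $\mathbb Z$. Then $\mathrm{Pl}(A)$ has cohomological dimension exactly $2\dim(A\otimes\mathbb Q)+1$.*

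One would like Theorems B and C to hold for every action of $M$. Section 7 shows that both are false in that generality.

## 2. Preliminaries on Lax Descent

### 2.1. Sheaves and Intervals

We identify sheaves on $X$ with étale bundles $Y\to X$. For a space $W$ over $X$, let $\Gamma(W,Y)$ be the set of maps $W\to Y$ over $X$. Intervals are connected and locally connected in every topos, which gives the following standard facts [Joh02, C3.3], [MW86].

**Fact 2.1.** Let $W$ be a space.

1. Pullback of sheaves along $[0,1]\times W\to W$ is fully faithful. Hence maps that are homotopic over $X$ induce the same map on $\Gamma(-,Y)$.
2. Pullback along $\pi\colon M\times W\to W$ has a left adjoint $\pi_!$, which commutes with base change in $W$.
3. For an open $O\subseteq M\times W$, the stalk of $\pi_!O$ at $w$ is the set of components of the fibre $O_w$. Points $\alpha\le\beta$ of $O_w$ have the same component exactly when $[\alpha,\beta]\subseteq O_w$.

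Since $\mathrm{Hom}(\pi_!O,Y)=\Gamma(O,Y)$ for sheaves $Y$ on $W$, the sheaf $\pi_!O$ is functorial and homotopy invariant in $O$, regarded as a space over $W$.

### 2.2. The Orbit Lemma

Let $a\colon M\times X\to X$ be any action. An object of $\mathrm{LDes}(X)$ is a sheaf $Y$ with a morphism $\pi^*Y\to a^*Y$ satisfying the unit and cocycle conditions. Equivalently, $M$ acts on $Y$ and the projection to $X$ is equivariant.

These objects form a topos [Joh02, B3.4]. Its colimits and finite limits are computed in $\mathcal SX$, and its subterminal objects are the stable opens.

For $W$ over $X$, write $M\cdot W$ for $M\times W$, mapped to $X$ through the action. Let $i_W\colon W\to M\cdot W$ send $w$ to $(1,w)$. The next lemma is a general form of the connectedness argument in [Ng26, §5.1].

**Lemma 2.2** (Orbit Lemma). *For $Y\in\mathrm{LDes}(X)$ and any $W$ over $X$, the restriction $i_W^*\colon\Gamma(M\cdot W,Y)\to\Gamma(W,Y)$ is bijective.*

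*Proof.* Define $e_W\colon\Gamma(W,Y)\to\Gamma(M\cdot W,Y)$ by $e_W(s)(\alpha,w)=\alpha s(w)$. This is natural in $W$, and $i_W^*e_W=\mathrm{id}$.

The two maps $M\cdot i_W$ and $i_{M\cdot W}$ from $M\cdot W$ to $M\cdot M\cdot W$ are homotopic over $X$, through
$$(\lambda,\alpha,w)\longmapsto(\alpha^{1-\lambda},\alpha^\lambda,w).$$
Naturality and Fact 2.1(1) now give
$$e_W\,i_W^*=(M\cdot i_W)^*\,e_{M\cdot W}=i_{M\cdot W}^*\,e_{M\cdot W}=\mathrm{id}.\qquad\square$$

**Corollary 2.3.** *The forgetful functor $\mathrm{LDes}(X)\to\mathcal SX$ is fully faithful.*

*Proof.* Let $u\colon Z\to Y$ be a map of underlying sheaves. The maps $(\alpha,z)\mapsto u(\alpha z)$ and $(\alpha,z)\mapsto\alpha u(z)$ lie in $\Gamma(M\cdot Z,Y)$ and agree at $\alpha=1$. So they are equal. $\square$

From now on we regard $\mathrm{LDes}(X)$ as a full subcategory of $\mathcal SX$.

## 3. The Localic Criterion

Fix a truncated flow $X$. We first construct free equivariant sheaves, which play the role of Moerdijk's generators for groupoids [Moe88]. The criterion then comes from asking when they are subterminal.

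**Construction 3.1** (Rewinding). For $(\alpha,y)\in M\times X$, put
$$\bar\alpha=\max(\alpha,h(y)),\qquad b(\alpha,y)=\bar\alpha^{-1}y.$$
The map $b\colon M\times X\to X$ runs the flow backwards and stops at the ceiling. Define
$$T=\pi_!\,b^*\colon\mathcal SX\longrightarrow\mathcal SX.$$
Both $b$ and $\pi$ restrict to the identity on $\{1\}\times X$. Restricting the unit $b^*\to\pi^*\pi_!b^*$ therefore gives $\eta\colon\mathrm{id}\to T$.

For an open $U$, with $O=b^{-1}U$, the stalk $(TU)_y$ is the set of components of $O_y$. If $y\in U$, then $\eta(y)=[1]$.

**Proposition 3.2.** *The functor $T$ takes values in $\mathrm{LDes}(X)$, and $\eta$ exhibits it as left adjoint to the inclusion.*

*Proof.* The functor $T$ preserves colimits, every sheaf is a colimit of opens, and $\mathrm{LDes}(X)$ is closed under colimits. So it suffices to treat an open $U$. Let $O=b^{-1}U$.

*Step 1: The action.* For $\beta\in M$, we have $b(\beta\bar\alpha,\beta y)=b(\alpha,y)$. Hence there are maps
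$$m_\beta\colon O_y\to O_{\beta y},\qquad\alpha\longmapsto\beta\bar\alpha,$$
and they satisfy $m_\gamma m_\beta=m_{\gamma\beta}$. The map $b(-,y)$ is constant on the segment $[\alpha,\bar\alpha]$, so $m_1$ is homotopic to the identity along these segments. Passing to components gives an action on $TU$.

*Step 2: The universal property.* Consider the maps over $X$
$$\iota\colon M\cdot U\to O,\quad(\alpha,x)\mapsto(\alpha,\alpha x),\qquad\qquad\rho\colon O\to M\cdot U,\quad(\alpha,y)\mapsto(\bar\alpha,b(\alpha,y)).$$
Then $\rho\iota=\mathrm{id}$. The other composite $\iota\rho=m_1$ is homotopic to the identity over $X$. For $Y\in\mathrm{LDes}(X)$, Fact 2.1 and the Orbit Lemma give
$$\mathrm{Hom}(TU,Y)=\Gamma(O,Y)\cong\Gamma(M\cdot U,Y)\cong\Gamma(U,Y).$$
The composite is restriction along $\eta$. $\square$

**Theorem 3.3.** *The topos $\mathrm{LDes}(X)$ is localic if and only if $X$ has a base of convex opens. In that case it is $\mathcal SX_{\mathrm{st}}$.*

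*Proof.* A topos is localic exactly when its subterminal objects generate it, and it is then the topos of sheaves on their frame. So the second assertion follows from the first.

*Step 1: Sufficiency.* Let $U$ be convex, and let $\alpha\le\lambda\le\beta$ with $\alpha,\beta\in O_y$. Put $x=b(\alpha,y)$. Then
$$b(\lambda,y)=(\bar\alpha/\bar\lambda)\,x,\qquad b(\beta,y)=(\bar\alpha/\bar\beta)\,x.$$
Both $x$ and $b(\beta,y)$ lie in $U$, so convexity gives $\lambda\in O_y$. Every component contains a rational, so $O_y$ has at most one component. Thus $TU$ is subterminal.

Any $Y\in\mathrm{LDes}(X)$ is covered by sections $U\to Y$ over convex opens. Each extends to a morphism $TU\to Y$, so the subterminal objects generate.

*Step 2: Necessity.* Let $U$ be any open, and suppose $x,\alpha x\in U$. In the stalk of $TU$ at $\alpha x$ we have $\eta(\alpha x)=[1]$ and $\alpha\eta(x)=[\alpha]$. Also $b(\mu,\alpha x)=(\alpha/\mu)x$ for $\mu\in[\alpha,1]$. Fact 2.1(3) therefore gives
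$$\eta(\alpha x)=\alpha\eta(x)\iff\lambda x\in U\text{ for all }\lambda\in[\alpha,1].\tag{3.1}$$

Suppose $\mathrm{LDes}(X)$ is localic. Then $TU$ is a union of equivariant subsheaves $R$ that are subterminal, and the opens $V=\eta^{-1}R$ cover $U$. We show that each $V$ is convex.

Let $x,\alpha x\in V$. Both $\eta(\alpha x)$ and $\alpha\eta(x)$ lie in $R$, so they are equal. By (3.1), $\lambda x\in U$ for all $\lambda\in[\alpha,1]$. Applying (3.1) again, with $\lambda$ in place of $\alpha$, gives $\eta(\lambda x)=\lambda\eta(x)\in R$. Hence $\lambda x\in V$. $\square$

## 4. Higher Sheaves

### 4.1. Coherent Descent Data

We regard locales as $\infty$-toposes, and sheaves of $\infty$-groupoids on $X$ as $\infty$-toposes étale over $X$ [HTT, §6.3.5, §6.4.5]. No hypercompleteness is assumed. The symbol $\Gamma(W,Y)$ now denotes the $\infty$-groupoid of maps over $X$.

For any action of $M$ on $X$, define $\mathrm{LDes}_\infty(X)$ to be the $\infty$-category of algebras for the monad $M\cdot(-)$ whose underlying object is étale over $X$. Equivalently, its objects are simplicial $\infty$-toposes $Y_\bullet$ over the nerve $M^\bullet\times X$, with $Y_0$ étale over $X$ and $Y_n\simeq M^n\times Y_0$ [HA, §4.2.2].

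**Fact 4.1.** We use three standard results.

1. Parts (1) and (2) of Fact 2.1 hold for every $\infty$-topos $W$. We write $\pi_\sharp$ for the left adjoint. When $W$ is a point, it sends an open of $M$ to its homotopy type [HA, §§A.1–A.2 and Example 4.8.1.19].
2. A topos $\mathcal E$ has an associated $1$-localic $\infty$-topos $\mathcal E_\infty$, consisting of the sheaves on any site for $\mathcal E$ with finite limits. Its $0$-truncated objects form $\mathcal E$. Every geometric morphism $\mathcal SX\to\mathcal E$ extends to $\mathrm{Sh}_\infty(X)\to\mathcal E_\infty$. Also $(\mathcal SX)_\infty=\mathrm{Sh}_\infty(X)$ [HTT, §6.4.5].
3. A functor from the opens of $X$ to a presentable $\infty$-category extends to a colimit-preserving functor on $\mathrm{Sh}_\infty(X)$ if it sends the empty open to an initial object, binary joins to pushouts over the meet, and directed joins to colimits. (Finite covers reduce to binary ones, and any cover is the directed union of its finite parts.)

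**Lemma 4.2** (Truncation Lemma).

1. *For an open $O\subseteq M\times X$, the sheaf $\pi_\sharp O$ is $0$-truncated. Hence it equals $\pi_!O$.*
2. *In an $\infty$-topos, a pushout of two $1$-truncated objects along a $0$-truncated object is $1$-truncated.*
3. *Let $\phi^*$ be an inverse image functor that is conservative on $0$-truncated objects. Then it is conservative on truncated objects. Moreover, a truncated object $E$ is $0$-truncated whenever $\phi^*E$ is.*

*Proof.* (1) Filtered colimits preserve truncatedness. So we may assume $O=\bigcup_{i=1}^nJ_i\times U_i$ with each $J_i$ an interval. The $U_i$ define a map $X\to\mathbb S^n$, where $\mathbb S$ is the Sierpiński space, and by base change we may assume $X=\mathbb S^n$. Sheaves there are diagrams on a finite poset, so truncatedness can be tested on stalks. Each stalk is the homotopy type of a finite union of intervals, which is discrete.

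(2) For $\infty$-groupoids, the pushout attaches $1$-cells to an aspherical space, and the result is aspherical. The claim follows for presheaves, and then for their left exact localisations.

(3) Effective epimorphisms are detected on $0$-truncations, so $\phi^*$ reflects them. Let $u$ be a map of truncated objects with $\phi^*u$ invertible. Then $u$ and all its iterated diagonals are effective epimorphisms, and some iterated diagonal is invertible. An effective epimorphism with invertible diagonal is invertible, so descending induction shows that $u$ is invertible. For the last claim, apply this to $E\to\tau_{\le0}E$. $\square$

**Proposition 4.3.** *For any action of $M$ on $X$, the forgetful functor $\mathrm{LDes}_\infty(X)\to\mathrm{Sh}_\infty(X)$ is fully faithful, and its image is closed under colimits.*

*Proof.* The proof of the Orbit Lemma uses only the unit law and homotopy invariance. It therefore shows that $\Gamma(M\cdot W,Y)\to\Gamma(W,Y)$ is an equivalence for $Y\in\mathrm{LDes}_\infty(X)$.

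By the bar resolution [HA, §4.7.2], the mapping space from $Z$ to $Y$ in $\mathrm{LDes}_\infty(X)$ is
$$\lim_{[n]\in\Delta}\Gamma(M^n\cdot Z,Y).$$
The operator $[n]\to[0]$ acts by restriction to $(1,\dots,1)$, which is an equivalence by the Orbit Lemma applied $n$ times. By two-out-of-three, every cosimplicial operator is an equivalence. Since $\Delta$ is weakly contractible, the limit is $\Gamma(Z,Y)$.

For closure under colimits, use the simplicial description and take colimits levelwise. Colimits of sheaves are also colimits of their étale $\infty$-toposes [HTT, §6.3.5]. The condition $Y_n\simeq M^n\times Y_0$ persists because pullback of sheaves preserves colimits. $\square$

### 4.2. The Comparison

Let $X$ be a truncated flow and put $\mathcal E=\mathrm{LDes}(X)$. The forgetful functor extends to an inverse image functor $\phi^*\colon\mathcal E_\infty\to\mathrm{Sh}_\infty(X)$.

**Theorem 4.4.** *The functor $\phi^*$ is fully faithful, with image $\mathrm{LDes}_\infty(X)$. Consequently $H^\bullet(\mathcal E,F)\cong H^\bullet(X,F)$ for every abelian group $F$ in $\mathcal E$. If $X$ has a base of convex opens, then $\mathrm{LDes}_\infty(X)\simeq\mathrm{Sh}_\infty(X_{\mathrm{st}})$.*

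*Proof.* Write $\mathcal C=\mathrm{LDes}_\infty(X)$. It contains $\phi^*\mathcal E$ and is closed under colimits, so $\phi^*$ lands in $\mathcal C$. We construct an inverse.

*Step 1: The reflection onto $\mathcal C$.* Put $T_\infty=\pi_\sharp b^*$, with $\eta\colon\mathrm{id}\to T_\infty$ as in Construction 3.1. By Lemma 4.2(1), $T_\infty U=\phi^*TU$ for every open $U$. Since $T_\infty$ preserves colimits, it takes values in $\mathcal C$.

Step 2 of Proposition 3.2 applies unchanged. It shows that $\eta$ induces $\mathrm{Map}(T_\infty U,Y)\simeq\mathrm{Map}(U,Y)$ for $Y\in\mathcal C$, and this extends to colimits of opens. Thus $T_\infty$ is the reflection onto $\mathcal C$. In particular, $\eta$ is an equivalence on $\mathcal C$.

*Step 2: Lifting the reflection to $\mathcal E_\infty$.* Consider $U\mapsto TU$ as a functor into $\mathcal E_\infty$. The comparison maps of Fact 4.1(3) are maps between $1$-truncated objects, by Lemma 4.2(2). They become equivalences under $\phi^*$, because $T_\infty$ preserves colimits. By Lemma 4.2(3), they are equivalences. We obtain a colimit-preserving functor
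$$T'\colon\mathrm{Sh}_\infty(X)\to\mathcal E_\infty\qquad\text{with}\qquad\phi^*T'\simeq T_\infty.$$

*Step 3: $T'$ sends sheaves of sets to $1$-truncated objects.* Call an open of an étale bundle a *sheet* if it maps isomorphically onto an open of $X$. The bundle is a directed union of finite unions of sheets, so it suffices to treat a finite union.

Let $Z$ be a finite union of sheets and $V$ one more sheet. Then $T'(Z\cup V)$ is the pushout of $T'Z$ and $T'V$ along $T'(Z\cap V)$. The last two objects are $0$-truncated, since $V$ and $Z\cap V$ are sheets. Induction and Lemma 4.2(2) prove the claim.

*Step 4: Conclusion.* By Steps 1 and 2, $\phi^*T'$ is equivalent to the identity on $\mathcal C$.

For the other composite, let $E\in\mathcal E$. The object $T'\phi^*E$ is $1$-truncated by Step 3, and its image under $\phi^*$ is $\phi^*E$. By Lemma 4.2(3), it lies in $\mathcal E$. Corollary 2.3 now gives $T'\phi^*E\cong E$, naturally in $E$. The functors $T'\phi^*$ and $\mathrm{id}$ preserve colimits and agree on a site for $\mathcal E_\infty$, so they are equivalent.

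Hence $\mathcal E_\infty\simeq\mathcal C$. Cohomology is represented by Eilenberg–Mac Lane objects [HTT, §7.2.2], which $\phi^*$ preserves, so the cohomology groups agree. The last assertion follows from Theorem 3.3. $\square$

## 5. The Places of a Ring

Fix a commutative ring $A$. No finiteness or decidability is assumed.

### 5.1. Seminorms as a Truncated Flow

Let $\mathcal M(A)$ be the space of multiplicative maps $|\cdot|\colon A\to[0,\infty)$, with Dedekind real values, satisfying $|0|=0$, $|1|=1$ and the triangle inequality. Define $\widetilde{\mathcal M}(A)$ by replacing the triangle inequality with
$$|f+g|\le\max(1,|2|)\max(|f|,|g|).\tag{5.1}$$

The group $(0,\infty)$ acts on $\widetilde{\mathcal M}(A)$ by exponentiation. We use the point-free exponentials and logarithms of [NV22], extended by $0^\alpha=0$ and $\log_20=-\infty$. Put $h=\log_2\max(1,|2|)$. The next lemma is Artin's classical argument [Art67, Chapter 1], which is constructive.

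**Lemma 5.1.** *We have $\mathcal M(A)=\{h\le1\}$. Thus $\mathcal M(A)$ is a truncated flow.*

*Proof.* Take a seminorm, and put $c=\max(1,|2|)\le2$. Binary expansion gives $|m|\le(k+1)c^k$ for integers $0\le m\le2^k$. By the binomial theorem,
$$|f+g|^k\le(k+1)^2c^k\max(|f|,|g|)^k.$$
Taking $k$-th roots and letting $k$ grow gives (5.1).

Conversely, suppose $|f+g|\le2\max(|f|,|g|)$ for all $f,g$. Padding to a power of two shows that a sum of $m$ terms has value at most $2m$ times their maximum. In particular $|m|\le2m$. Hence
$$|f+g|^k\le4(k+1)(|f|+|g|)^k,$$
and taking roots gives the triangle inequality. $\square$

For $n\in\mathbb Z$, let $[f\prec_ng]$ denote the open $\{|f|<2^n|g|\}$ of $\mathcal M(A)$. We abbreviate $\prec_0$ to $\prec$.

**Proposition 5.2.** *The space $\mathcal M(A)$ has a base of convex opens. Its frame of stable opens is generated by the $[f\prec_ng]$ with $n\ge0$.*

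*Proof.* *Step 1: A convex base.* The conditions $|f|<2^{a/j}$ and $|f|>2^{a/j}$ are $[f^j\prec_a1]$ and $[1\prec_{-a}f^j]$. So the finite meets of the opens $[f\prec_ng]$ form a base.

Along an orbit, membership of $[f\prec_ng]$ reads
$$|g|>0\quad\text{and}\quad\log_2(|f|/|g|)<n/\alpha.$$
Hence this open is convex, and it is stable if $n\ge0$. Finite meets of convex opens are convex.

*Step 2: Eliminating the exponent.* Write a basic open as
$$U=\bigwedge_i[f_i\prec_{n_i}g_i]\wedge\bigwedge_j[k_j\prec_{-m_j}l_j],\qquad n_i\ge0,\ m_j\ge1.$$
Define
$$U^+=\bigwedge_i[f_i\prec_{n_i}g_i]\wedge\bigwedge_j\big([k_j\prec l_j]\wedge[2^{m_j}k_j\prec l_j]\big)\wedge\bigwedge_{i,j}[f_i^{m_j}k_j^{n_i}\prec g_i^{m_j}l_j^{n_i}].$$
Multiplying inequalities and using $|2|\le2$ shows that $U\le U^+$.

Now let $y\in U^+$, and evaluate at $y$:
$$d_i=\log_2\frac{|f_i|}{|g_i|}\in[-\infty,\infty),\qquad e_j=\log_2\frac{|l_j|}{|k_j|}\in(0,\infty].$$
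Let $c$ be the maximum of $0$ and the $d_i/n_i$ with $n_i\ge1$. The conditions defining $U^+$ give $c<1$, and $\max(c,h(y))<e_j/m_j$ for every $j$.

Choose a rational $r>\max(c,h(y))$ below all the $e_j/m_j$, and put $\alpha=\min(r,1)$. Since $h(y)\le\alpha$, the point $y^{1/\alpha}$ is a seminorm. Since $c<\alpha<e_j/m_j$, it lies in $U$.

Thus every stable open containing $U$ contains $U^+$. Every stable open is therefore a join of opens of the form $U^+$. $\square$

### 5.2. The Theory of Places

It remains to find the relations between these generators. Axiomatising a valuation by its order relation is familiar from the valuation spectrum [HK94]. The subscripts below record how much of the scale survives lax descent.

**Definition 5.3.** The space $\mathrm{Pl}(A)$ is presented by symbols $f\prec_ng$, for $f,g\in A$ and $n\in\mathbb N$, and the following axioms. In (P4), $2$ denotes the element of $A$.

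- **(P1)** $f\prec f\vdash\bot$; $\quad f\prec_n0\vdash\bot$; $\quad\top\vdash0\prec1$; $\quad\top\vdash1\prec_11$.
- **(P2)** $f\prec_mg\wedge g\prec_nk\vdash f\prec_{m+n}k$; $\quad f\prec_{m+n}k\vdash f\prec_mg\vee g\prec_nk$.
- **(P3)** $fk\prec_ngk\dashv\vdash f\prec_ng\wedge0\prec k$.
- **(P4)** $f\prec k\wedge g\prec k\wedge2f\prec k\wedge2g\prec k\vdash f+g\prec k$; $\quad\top\vdash2^n\prec_{n+1}1$.
- **(P5)** $f\prec g\wedge0\prec l\vdash\bigvee_{j\ge1}f^jk\prec g^jl$.
- **(P6)** $0\prec g\vdash\bigvee_nf\prec_ng$; $\quad f\prec_ng\vdash\bigvee_{j\ge1}f^j\prec_{nj-1}g^j$ for $n\ge1$.

The opens $[f\prec_ng]$ satisfy these axioms, with (P4) supplied by Lemma 5.1. So there is a map
$$\mathrm{pl}\colon\mathcal M(A)\longrightarrow\mathrm{Pl}(A).$$

**Observation 5.4.** *In any model, put $S=\{g\mid0\prec g\}$. Then:*

1. *$gk\in S$ if and only if $g,k\in S$;*
2. *$f\prec_ng$ implies $g\in S$ and $f\prec_{n+1}g$;*
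3. *$f\prec_mg$ and $f'\prec_ng'$ imply $ff'\prec_{m+n}gg'$;*
4. *for $j\ge1$, $f\prec_ng$ if and only if $f^j\prec_{nj}g^j$.*

*Proof.* (1) is (P3) with $f=0$ and $n=0$.

(2) By (P2), $f\prec_n0$ or $0\prec g$, and the first is impossible. Then $g\prec_1g$ by (P1) and (P3), and transitivity applies.

(3) Since $0\prec gg'$, either $ff'\prec gg'$ or $0\prec ff'$. In the first case use (2). In the second, $f\in S$, so $ff'\prec_nfg'\prec_mgg'$.

(4) The forward direction follows from (3). Conversely, $f^{j+1}\prec_{nj+n}g^{j+1}$ gives $f^jf\prec_{nj}g^jf$ or $g^jf\prec_ng^jg$. Cancel by (P3) and use induction. $\square$

### 5.3. Recovering Seminorms from a Model

Let $N_{u,v}$ be the open $0\prec u\prec v$ of $\mathrm{Pl}(A)$, and let $N=\bigvee_{u,v}N_{u,v}$. We treat $N$ and its closed complement separately.

**Claim 5.5.** *Every model $P$ in the closed complement of $N$ has the form $\mathrm{pl}(x)$.*

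*Proof.* By (P2), each $f$ satisfies $0\prec f$ or $f\prec1$, and here it cannot satisfy both. So $S$ is decidable. Let $x$ be its characteristic function.

By Observation 5.4(1), $x$ is multiplicative. If $f,g\notin S$, then $f,g,2f,2g\prec1$, so $f+g\notin S$ by (P4). Thus $x$ is a seminorm.

If $f\prec g$, then $g\in S$ and $f\notin S$. The converse follows from (P2) applied to $0\prec g$.

For $n\ge1$, we claim that $f\prec_ng$ holds exactly when $g\in S$. Indeed, if $g\in S$ then $g\prec_ng$, so $g\prec f$ or $f\prec_ng$, and the first is excluded outside $N$. In both cases the conditions agree with those for $\mathrm{pl}(x)$. $\square$

**Claim 5.6** (Key Claim). *A model $P\in N_{u,v}$ determines a point $z\in\widetilde{\mathcal M}(A)$ with $z(v)=2z(u)>0$, and a finite upper real $t\ge0$, such that $P$ is the directed join*
$$P=\bigsqcup_{q>t}\mathrm{pl}(z^{\bar q}),\qquad\bar q=\frac q{\max(1,q\,h(z))},$$
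*where $q$ ranges over rationals.*

*Proof.* By (P3), the relations extend to $A[1/uv]$ by clearing denominators, and the axioms continue to hold. Put $w=v/u$. Then $1\prec w$, so $w^a\prec w^{a'}$ exactly when $a<a'$.

*Step 1: Constructing $z$.* We follow Hölder's argument for Archimedean ordered groups. For a rational $a/j$ with $j\ge1$, declare
$$L(f)<a/j\iff f^j\prec w^a,\qquad\quad a/j<L(f)\iff w^a\prec f^j.$$
This is well defined by Observation 5.4(4). The two cuts are separated and located by (P1) and (P2), and the upper cut is inhabited by (P5).

Suppose $f\prec g$. By (P5), $f^jw^2\prec g^j$ for some $j$, and $g^j$ lies strictly between two powers of $w$. For each $a$ we have $w^a\prec g^j$ or $g^j\prec w^{a+1}$. A finite search therefore finds $a$ with $w^a\prec g^j\prec w^{a+2}$. Cancelling $w^2$ gives
$$L(f)<a/j<L(g).$$
Applied to $f^j\prec w^a$ and to $w^a\prec f^j$, this also shows that both cuts are rounded.

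So $L(f)$ is a Dedekind point of $[-\infty,\infty)$. Setting $z(f)=2^{L(f)}$, we have
$$f\prec g\iff z(f)<z(g).\tag{5.2}$$
Clearly $z(0)=0$, $z(1)=1$ and $z(w)=2$. Observation 5.4(3), applied to each cut, shows that $z$ is multiplicative. If (5.1) were strictly violated, then (P4) with $k=f+g$ would give $f+g\prec f+g$. Hence $z\in\widetilde{\mathcal M}(A)$.

*Step 2: Constructing $t$.* For integers $m,i\ge1$, declare
$$t<m/i\iff w^i\prec_m1.$$
This set of rationals is well defined and upward closed by Observation 5.4. It is inhabited and rounded by (P6), since $w^i\prec1$ never holds. We claim that
$$f\prec_ng\iff z(f)^q<2^nz(g)^q\ \text{ for some rational }q>t.\tag{5.3}$$
For $n=0$ this is (5.2), so let $n\ge1$. Both sides imply $z(g)>0$. With $d=L(f)-L(g)$, the inequality on the right reads $qd<n$.

Suppose $qd<n$ with $q=m/i>t$. Then $md<ni$, so
$$f^m\prec w^{ni}g^m\prec_{nm}g^m.$$
Hence $f\prec_ng$.

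Conversely, suppose $f\prec_ng$, and take any $q_0>t$. Either $q_0d<n$, and we are done, or $d>0$. In the latter case (P6) gives $f^j\prec_mg^j$ with $m=nj-1$, and $m\ge1$ because $d>0$. Choose positive integers $a,i$ with $md/n<a/i<jd$. Then
$$w^ag^{ij}\prec f^{ij}\prec_{mi}g^{ij},$$
so $w^a\prec_{mi}1$. Thus $q=mi/a$ satisfies $q>t$ and $qd<n$.

*Step 3: Respecting the ceiling.* Write $h=h(z)$. Since $\bar qh\le1$, each $z^{\bar q}$ is a seminorm. The exponent $\bar q$ is monotone in $q$, so the points $\mathrm{pl}(z^{\bar q})$ form a directed family. Since $\bar q\le q$, (5.3) shows that every relation true in $P$ is true in one of them.

Conversely, suppose $z^{\bar q}\in[f\prec_ng]$. For $n=0$, (5.2) gives $f\prec g$ in $P$. For $n\ge1$ we have $qd<n\max(1,qh)$, so either $qd<n$ or $0<d<nh$. The first case is settled by (5.3).

In the second case $h=L(2)>0$. Choose $j\ge1$ with $(j+1)d<jnh$. By (P4) and (5.3), there is $q_1>t$ with $q_1jh<j+1$. Then $q_1d<n$, so $f\prec_ng$ holds in $P$. $\square$

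### 5.4. Identifying the Quotient

**Theorem 5.7.** *The map $\mathrm{pl}$ induces an isomorphism $\mathcal M(A)_{\mathrm{st}}\cong\mathrm{Pl}(A)$. Hence*
$$\mathrm{LDes}(\mathcal M(A))\simeq\mathcal S\,\mathrm{Pl}(A),\qquad\mathrm{LDes}_\infty(\mathcal M(A))\simeq\mathrm{Sh}_\infty(\mathrm{Pl}(A)).$$
*The open $1\prec2$ is isomorphic to $Z_A\times\overleftarrow{[0,1]}$.*

*Proof.* *Step 1: The frames agree.* By Proposition 5.2, the image of $\mathrm{pl}^{-1}$ is the frame of stable opens. For injectivity, suppose $\mathrm{pl}^{-1}W\le\mathrm{pl}^{-1}W'$.

Let $P\in W\wedge N_{u,v}$. By the Key Claim, some $\mathrm{pl}(z^{\bar q})$ lies in $W$, and hence in $W'$. This point is below $P$ in the specialisation order, so $P\in W'$. Thus $W\wedge N\le W'$.

Claim 5.5 gives $W\le W'$ on the closed complement of $N$, that is, $W\le W'\vee N$. Together these give $W\le W'$. The two equivalences now follow from Proposition 5.2 and Theorems 3.3 and 4.4.

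*Step 2: The Archimedean part.* Apply the Key Claim with $u=1$ and $v=2$. Then $z\in Z_A$, and $t\le1$ by (P4). The model is recovered from $(z,t)$ as
$$\bigsqcup_{q>t}\mathrm{pl}\big(z^{\min(q,1)}\big).$$

Conversely, this formula defines a model in $N_{1,2}$ for any $(z,t)\in Z_A\times\overleftarrow{[0,1]}$. In that model, $f\prec g$ holds exactly when $z(f)<z(g)$, and $2^i\prec_m1$ holds exactly when $t<m/i$. So the Key Claim returns the pair $(z,t)$. $\square$

**Example 5.8** (The Places of $\mathbb Q$). By Ostrowski's theorem, $\mathcal M(\mathbb Q)$ is a tree whose branches meet at the trivial absolute value. Taking stable opens, $\mathrm{Pl}(\mathbb Q)$ consists of:

- an open copy of $\overleftarrow{[0,1]}$;
- an open copy of $\overleftarrow{[0,\infty)}$ for each prime;
- one closed point, the trivial place.

A neighbourhood of the closed point contains an initial segment of every branch, and all but finitely many branches entirely.

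So the finite places are also blurred in the global topos of places. They become singletons in [Ng26, Theorem C] because $M$ is there replaced by the group $(0,\infty)$. Note also that the endpoint $0\in\overleftarrow{[0,1]}$ satisfies $1\prec2$, and so differs from the trivial place.

## 6. The Cohomology of Places

By Theorems 4.4 and 5.7, the cohomology of any sheaf on $\mathrm{Pl}(A)$ can be computed on $\mathcal M(A)$. This gives a sharp vanishing theorem. For the dimension of affine space over $\mathbb Z$, compare [LP24].

**Theorem 6.1.** *Let $A$ be a number field, or a non-zero finitely generated ring flat over $\mathbb Z$. Put $n=\dim(A\otimes\mathbb Q)$. Then $H^i(\mathrm{Pl}(A),F)=0$ for all abelian sheaves $F$ and all $i>2n+1$, and $H^{2n+1}(\mathrm{Pl}(A),F)\cong\mathbb Z$ for some $F$.*

*Proof.* The locale $X=\mathcal M(A)$ is countably presented, hence spatial. It is a closed subspace of $[0,\infty)^A$. By Ostrowski's theorem on complete Archimedean fields, $Z_A$ is $\mathrm{Hom}(A,\mathbb C)$ modulo conjugation.

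*Step 1: The upper bound.* If $A$ is a number field, then $X$ is a subspace of the metrisable tree of seminorms on its ring of integers. So it has covering dimension at most $1$, which suffices.

Otherwise $X$ is locally compact and $\sigma$-compact, and it maps to the one-dimensional tree $\mathcal M(\mathbb Z)$. The Archimedean fibres are copies of $Z_A$, of dimension $2n$. The other fibres are non-Archimedean analytic spaces, of dimension at most $n$ by flatness. The topological dimension of a paracompact such space is at most its analytic dimension [Ber93, Proposition 1.2.18].

The Leray spectral sequence with compact supports gives $H^i_c(X,-)=0$ for $i>2n+1$. Thus every sheaf has a c-soft resolution of length $2n+1$. Such sheaves are acyclic on $X$ [KS90, §2.5], so $H^i(X,-)=0$ in the same range.

*Step 2: The lower bound.* The map $(z,\beta)\mapsto z^\beta$ identifies $Z_A\times(0,1]$ with the open $\{1<|2|\}$ of $X$. Choose a relatively compact open ball $B\cong\mathbb R^{2n}$ in $Z_A$. Such a ball exists around a general point of an $n$-dimensional component.

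The open $W=B\times(0,\tfrac12)$ is stable. Each $|f|$ is bounded on it, so its closure in $X$ is compact. Let $F$ be the extension by zero of $\mathbb Z$ from the corresponding open of $\mathrm{Pl}(A)$. Then
$$H^{2n+1}(\mathrm{Pl}(A),F)\cong H^{2n+1}(X,F)\cong H^{2n+1}_c(W,\mathbb Z)\cong\mathbb Z.\qquad\square$$

## 7. When Orbits Merge

In a truncated flow, distinct points never flow to the same point in the same time. The following example shows what can happen when they do.

**Proposition 7.1.** *For $n=1,2$, there is an action of $M$ on the sphere $S^n$ with a base of convex opens such that:*

1. *for $n=1$, the topos $\mathrm{LDes}(S^1)$ is not localic;*
2. *for $n=2$, we have $H^2(\mathrm{LDes}(S^2),\mathbb Z)=0$, although $H^2(S^2,\mathbb Z)=\mathbb Z$.*

*Thus Theorems B and C fail for general actions.*

*Proof.* Write $S^n$ as the closed unit ball with its boundary collapsed to a point $\infty$. Define
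$$\alpha*x=\frac{x}{\max(\alpha,\|x\|)}.$$
Orbits move out radially from the fixed point $0$ and stop at $\infty$. Balls about either pole, together with boxes in polar coordinates, form a convex base. The only stable open containing $0$ is the whole sphere.

(1) The action lifts to the universal cover of $S^1$. If the topos were localic, this cover would be a union of sections over stable opens. A section over an open containing $0$ would be global, which is impossible.

(2) Let $Y\in\mathrm{LDes}(S^2)$. Represent a germ at $0$ by a section $s$ over the closed ball $B_\epsilon$, with $0<\epsilon<1$. The action
$$[\epsilon,1]\times B_\epsilon\longrightarrow S^2$$
is a surjection of compact Hausdorff spaces, hence a quotient map. Its fibre over $\infty$ is a circle, and its other fibres are intervals. The map $(\alpha,x)\mapsto\alpha*s(x)$ is constant on these connected fibres, so it descends to a global section extending $s$.

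This extension is unique. By Corollary 2.3, two global sections agree on a stable open, and here that open contains $0$. So the global sections functor is the stalk at $0$. It is exact, and all higher cohomology vanishes. $\square$

For arbitrary actions, we have proved only the full faithfulness statements of Corollary 2.3 and Proposition 4.3. We do not have a criterion in that generality. Proposition 7.1 suggests that one would have to involve the homotopy type of the set of orbits arriving at a point.

**Problem 7.2.** For an arbitrary action of $M$ on a locale $X$, characterise when $\mathrm{LDes}_\infty(X)$ is $n$-localic.
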